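\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{{\mathbb R_{>0}}}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Mult}{\mathcal M}
\newcommand{\Rel}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\grpd}{\mathcal G}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand{\Cont}{\mathrm C}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\cl}{\mathrm{cl}}
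\newcommand{\VN}{\mathrm{VN}}
\newcommand{\triv}{\pi_{\mathrm{triv}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\princ}{princ}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KET}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\BRA}[1]{\langle\!\langle #1\rvert}
\newcommand{\BRAKET}[2]{\langle\!\langle #1\,|\,#2\rangle\!\rangle}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\dl}[1]{\,\tfrac{\mathrm d#1}{#1}}

\title[A short proof of the pseudo-differential extension]{A short proof of the pseudo-differential extension for graded nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a graded nilpotent Lie group, the norm closure of the classical pseudo-differential operators of order zero is a generalized fixed point algebra for the zoom action on the tangent groupoid. This theorem of Ewert comes with an extension by the compact operators, a Morita equivalence with a crossed product, and a computation of the symbol algebra up to \(\KK\)-equivalence. We give a short proof of all these statements. It rests on one almost orthogonality estimate and on the fact that the algebra of invariant symbols has a unit. The orbit method and the Dixmier--Malliavin theorem are not needed.
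\end{abstract}

\maketitle

\section{Introduction}

A graded nilpotent Lie group \(G\) carries dilations, that is, automorphisms \(\alpha_t\) which multiply each exponential coordinate by a positive integer power of \(t\). On the Heisenberg group, they stretch the centre by \(t^2\) and the two other directions by \(t\). If real exponents are allowed, one speaks of a homogeneous Lie group. The convolution operators that commute with the dilations take the place of the Fourier multipliers of degree zero on \(\R^n\). In general, they do not commute with each other.

Fischer and Ruzhansky \cite{FR} built a symbolic calculus on graded groups, and Fermanian-Kammerer and Fischer \cite{FF} singled out its classical operators. We write \(\Psi^m_{\cl}\) for those of order \(m\) with compactly supported integral kernel, and \(\dot S^0_c\) for the principal symbols of order zero. On a manifold, Debord and Skandalis \cite{DS} obtained the ordinary pseudo-differential operators by averaging functions on the tangent groupoid over the zoom action of \(\Rp\). Averages of this kind generate the generalized fixed point algebras of Rieffel \cite{Rieffel} and Meyer \cite{Meyer}.

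Ewert \cite{Ewert} joined these two lines of work. Let \(J\) be the ideal in the \(\Cst\)-algebra of the tangent groupoid of \(G\) that is obtained by removing the trivial representation at \(t=0\). Let \(\Rel\subset J\) consist of the test functions in \(J\), and let \(J_0\), \(\Rel_0\) be the restrictions to \(t=0\). Her theorem says that the two fixed point algebras in the following diagram exist, that the diagram commutes and has exact rows, and that the bottom row is the \(\Cst\)-completion of the top row:
\begin{equation}\label{eq:main}
\begin{array}{ccccc}
\Psi^{-1}_{\cl}&\lhook\joinrel\longrightarrow&\Psi^0_{\cl}&\xrightarrow{\ \princ_0\ }&\dot S^0_c\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Comp(L^2G)&\lhook\joinrel\longrightarrow&\Fix(J,\overline{\Rel})&\xrightarrow{\ \ \widetilde p_0\ \ }&\Fix(J_0,\overline{\Rel_0}).
\end{array}
\end{equation}
Here both maps to the right column are onto. Moreover, the fixed point algebras are Morita--Rieffel equivalent to \(\Cred(\Rp,J)\) and \(\Cred(\Rp,J_0)\), and the symbol algebra is \(\KK\)-equivalent to \(\Cont_0(S^*\R^n)\) for \(n=\dim G\). We prove all of this in Theorems \ref{thm:ext}, \ref{thm:comparison}, \ref{thm:morita} and \ref{thm:KK}. The statements that do not mention the calculus are proved for every homogeneous Lie group.

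The proof in \cite{Ewert} first develops a theory of extensions of fixed point algebras. It identifies the symbols with the help of the Dixmier--Malliavin theorem. To compare the operators, it introduces an auxiliary fixed point algebra and estimates all difference operators of the resulting symbols. The Morita equivalences come from Kirillov's orbit method and Puk\'anszky's stratification. The generalization to filtered manifolds in \cite{Ewert2} relies on this last step. Cren \cite{Cren} strengthens the Morita equivalence to an isomorphism, using Pedersen's finer stratification. A Morita equivalence between symbols and a crossed product, again based on Rieffel's construction, appears for a far more general calculus in \cite[Theorem 5.4.4]{Mohsen}.

Three observations replace these tools here. First, if the identity is an average over the action, then the average of every test function lies in the fixed point algebra, not only the averages of products. No factorization theorem is needed for this. Secondly, an action of \(\Rp\) with a unital fixed point algebra is always saturated. The reason is that the relevant ideal in the crossed product is generated by a projection, and a path of projections that starts at zero stays at zero. Thirdly, the two algebras in the middle of \eqref{eq:main} need only be compared in the Calkin algebra. There, both are generated by products of a multiplication operator and a convolution operator.

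Several of the techniques are borrowed. Almost orthogonality on homogeneous groups goes back to Knapp and Stein \cite{KS}, and we use Calder\'on's reproducing formula in the spirit of \cite{FS}. Cutting off a homogeneous distribution and differentiating along the dilations is familiar from the groupoid approach \cite{DS,EY}. Obtaining a symbol map from two algebras that commute modulo compact operators is the method of Cordes \cite{Cordes} and of McDonald, Sukochev and Zanin \cite{MSZ}. The rigidity of projections is a standard fact, but we have not seen it used to prove saturatedness. The Connes--Thom isomorphism enters as it does in \cite{Ewert}. No result of \cite{Ewert} is used in the proofs.

Section \ref{sec:fix} contains the abstract results on fixed point algebras. Section \ref{sec:groupoid} introduces the tangent groupoid and proves the basic estimate. The symbols are identified in Section \ref{sec:type0}, and the extension is built in Section \ref{sec:ext}. Section \ref{sec:comparison} compares it with the calculus. Section \ref{sec:morita} treats the Morita equivalences and \(\mathrm K\)-theory.

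\section{Generalized fixed point algebras with a unit}\label{sec:fix}

In this section, \(B\) is a \(\Cst\)-algebra with a strongly continuous action \(\sigma\) of \(\Rp\). We recall the fixed point algebra and then draw two conclusions from the presence of a unit. Integrals against \(\frac{\mathrm d\lambda}{\lambda}\) run over \(\Rp\) unless limits are shown, and \(C\) denotes a constant that may change from line to line. We set
\[
m(\lambda)=\min(\lambda,\lambda^{-1}),\qquad E_N(b)=\int_{1/N}^N\sigma_\lambda(b)\dl\lambda\quad\text{for }b\in B,\ N\geq1 .
\]

\subsection{The construction}
We follow \cite{Meyer}. A function \(F\in L^1(\Rp,B)\) acts on the Hilbert module \(L^2(\Rp,B)\), with norm at most \(\norm F_1\), by
\[
(F\xi)(\lambda)=\int\sigma_\lambda\bigl(F(\lambda^{-1}\mu)\bigr)\xi(\mu)\dl\mu .
\]
The closure of these operators is \(\Cred(\Rp,B)\). It is also the full crossed product, as \(\Rp\) is amenable. For \(f,b\in B\) and \(\xi\in\Cont_c(\Rp,B)\) let
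\[
\KET f\xi=\int\sigma_\lambda(f)\xi(\lambda)\dl\lambda,\qquad (\BRA fb)(\lambda)=\sigma_\lambda(f)^*b .
\]
One calls \(f\) \emph{square-integrable} if \(\KET f\) extends to an adjointable operator \(L^2(\Rp,B)\to B\). Its adjoint is then \(\BRA f\). Such elements form a Banach space for the norm \(\norm f_{\si}=\norm f+\norm{\KET f}\).

Let \(\mathcal D\) be a closed subspace of this Banach space that is dense in \(B\). The pair \((B,\mathcal D)\) is \emph{continuously square-integrable} if, for all \(f,g\in\mathcal D\), the operator \(\BRAKET fg=\BRA f\circ\KET g\) lies in \(\Cred(\Rp,B)\) and \(\KET f\) maps \(\Cont_c(\Rp,B)\) into \(\mathcal D\). In this case the closure \(\F\) of \(\KET{\mathcal D}\) is an imprimitivity bimodule between
\[
\Fix(B,\mathcal D)=\overline{\operatorname{span}}\,\F\F^*\subset\Mult(B)\qquad\text{and}\qquad I(B,\mathcal D)=\overline{\operatorname{span}}\,\F^*\F\subset\Cred(\Rp,B).
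\]
The first algebra is the \emph{generalized fixed point algebra} and consists of invariant multipliers. The second is an ideal. The pair is \emph{saturated} if this ideal is the whole crossed product.

\begin{definition}
A dense, \(\sigma\)-invariant \(^*\)-subalgebra \(\Rel\subset B\) is \emph{almost orthogonal} if for all \(f,g\in\Rel\) there is \(C\) with \(\norm{f\sigma_\lambda(g)}\leq Cm(\lambda)\) for all \(\lambda>0\).
\end{definition}

Fix such a subalgebra for the rest of this section. The next lemma is known, see \cite[6.8]{Meyer} and \cite[Section 2]{Ewert}. We include the proof.

\begin{lemma}\label{lem:si}
The elements of \(\Rel\) are square-integrable. If \(\overline\Rel\) is the \(\norm\cdot_{\si}\)-closure, then \((B,\overline\Rel)\) is continuously square-integrable. For \(f,g\in\Rel\), the operator \(\BRAKET fg\) is given by the function \(\lambda\mapsto f^*\sigma_\lambda(g)\), and
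\begin{equation}\label{eq:ket}
\norm{\KET f}^2\leq\int\norm{f^*\sigma_\lambda(f)}\dl\lambda,\qquad \norm{E_N(fg^*)}\leq\norm{\KET f}\,\norm{\KET g}.
\end{equation}
Furthermore, \(E_N(fg^*)\to\KET f\BRA g\) strictly as \(N\to\infty\).
\end{lemma}

\begin{proof}
Let \(F(\lambda)=f^*\sigma_\lambda(g)\), which is integrable. The definitions give \((\KET f\xi)^*(\KET g\eta)=\langle\xi,F\eta\rangle\) for \(\xi,\eta\in\Cont_c(\Rp,B)\). This proves the first inequality. The bounded operator \(\KET f\) is adjointable because \(\BRA fb\in L^2(\Rp,B)\) for all \(b\) in the dense subspace \(\Rel\). It follows that \(\BRAKET fg=F\). By continuity, \(\BRAKET fg\) lies in the crossed product for all \(f,g\in\overline\Rel\).

Let \(P_N\) be multiplication by the indicator function of \([1/N,N]\). These projections tend strongly to \(1\), and \(E_N(fg^*)=\KET fP_N\BRA g\). This gives the second inequality and the strict convergence.

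The operators \(\KET{fb}\) and \(\KET{\sigma_\mu f}\) arise from \(\KET f\) by composing with a multiplication and a translation. Hence \(\norm{fb}_{\si}\leq\norm f_{\si}\norm b\) and \(\norm{\sigma_\mu f}_{\si}=\norm f_{\si}\). So \(\overline\Rel\) is an invariant right \(B\)-module. By \eqref{eq:ket} and dominated convergence, \(\mu\mapsto\sigma_\mu f\) is \(\norm\cdot_{\si}\)-continuous for \(f\in\Rel\), and then for \(f\in\overline\Rel\). Thus the integral that defines \(\KET f\xi\) converges in \(\overline\Rel\).
\end{proof}

\subsection{Averages}
So far, only products have been averaged. A reproducing formula removes this restriction.

\begin{proposition}\label{prop:average}
Suppose that \(E_N(\theta)\to1\) strictly for some \(\theta\in\Rel\). Then, for every \(f\in\Rel\), the averages \(E_N(f)\) converge strictly to an element \(E(f)\) of \(\Fix(B,\overline\Rel)\). Hence \(\Fix(B,\overline\Rel)\) is the closure of \(E(\Rel)\) and contains \(1\).
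\end{proposition}

\begin{proof}
Write \(\theta_\mu=\sigma_\mu(\theta)\). As \(\norm{\theta_\mu f\theta_\nu}\leq C\min(m(\mu),m(\nu))\), the hypothesis gives an absolutely convergent integral
\[
f=\iint\theta_\mu f\theta_\nu\dl\mu\dl\nu .
\]
Let \(h=\theta_\mu f\). The norm of \(h^*\sigma_\lambda(h)=f^*\sigma_\mu(\theta^*\theta_\lambda)\sigma_\lambda(f)\) is at most \(Cm(\lambda)\). It is also at most \(\norm h^2\leq Cm(\mu)^2\). So it is at most \(Cm(\lambda)^{1/2}m(\mu)\), and \eqref{eq:ket} yields
\[
\norm{\KET{\theta_\mu f}}\leq Cm(\mu)^{1/2}.\qquad\text{Likewise,}\quad\norm{\KET{\theta_\nu^*f^*}}\leq Cm(\nu)^{1/2}.
\]
The norms of \(\KET{\theta_\mu}\) and \(\KET{\theta_\nu^*}\) are constant. Apply the second inequality in \eqref{eq:ket} to the two factorizations \((\theta_\mu f)\theta_\nu=\theta_\mu(f\theta_\nu)\) and take the geometric mean. We obtain
\[
\norm{E_N(\theta_\mu f\theta_\nu)}\leq C\,m(\mu)^{1/4}m(\nu)^{1/4}
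\]
uniformly in \(N\). By dominated convergence, \(E_N(f)\) tends strictly to
\[
E(f)=\iint\KET{\theta_\mu f}\BRA{\theta_\nu^*}\dl\mu\dl\nu .
\]
The integrand is a continuous, integrable function with values in \(\Fix(B,\overline\Rel)\). Finally, \(E(\theta)=1\), and \(E(\Rel)\) contains the generators \(\KET f\BRA g=E(fg^*)\).
\end{proof}

\subsection{Saturatedness}
Let \((\pi,U)\) be a covariant representation of \((B,\sigma)\), where \(\pi\) may be degenerate. Its integrated form vanishes on \(I(B,\overline\Rel)\) if and only if
\begin{equation}\label{eq:vanish}
\int\pi(f)^*U_\lambda\pi(g)\dl\lambda=0\qquad\text{for all }f,g\in\Rel .
\end{equation}
A proper closed ideal is annihilated by a nonzero representation. So \((B,\overline\Rel)\) is saturated as soon as \eqref{eq:vanish} forces \(\pi=0\).

\begin{proposition}\label{prop:saturated}
If \(1\in\Fix(B,\overline\Rel)\), then \eqref{eq:vanish} implies \(\pi=0\). In particular, \((B,\overline\Rel)\) is saturated.
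\end{proposition}

\begin{proof}
Approximating \(1\), we find finite row vectors \(X,Y\) over \(\F\) such that \(XY^*\) is invertible. Then \(XX^*\) is invertible. After replacing \(X\) by \((XX^*)^{-1/2}X\), we have \(XX^*=1\). So \(P=X^*X\) is a projection in a matrix algebra over \(I(B,\overline\Rel)\). Its entries generate this ideal, because \(y^*z=(y^*X)P(X^*z)\) for \(y,z\in\F\).

For \(s\in\R\), let \(\Pi_s\) be the integrated form of the covariant representation \((\pi,\lambda^{is}U_\lambda)\). The map \(s\mapsto\Pi_s(F)\) is norm continuous for \(F\in L^1(\Rp,B)\), and hence for all \(F\) in the crossed product. Thus \(s\mapsto\Pi_s(P)\) is a norm continuous path of projections. It vanishes at \(s=0\) by \eqref{eq:vanish}, so it vanishes identically. Therefore
\[
\int\lambda^{is}\,\pi(f)^*U_\lambda\pi(g)\dl\lambda=0\qquad\text{for all }s\in\R\text{ and }f,g\in\Rel .
\]
The matrix coefficients of \(\pi(f)^*U_\lambda\pi(g)\) are continuous, integrable functions of \(\log\lambda\) whose Fourier transform is zero. So they vanish at \(\lambda=1\). Taking \(f=g\) gives \(\pi(f)=0\).
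\end{proof}

\section{The tangent groupoid and the zoom action}\label{sec:groupoid}

We now introduce the algebras to which Section \ref{sec:fix} is applied. Let \(G\) be a homogeneous Lie group of dimension \(n\geq1\). In exponential coordinates, \(G=\R^n\) has a polynomial group law, the Lebesgue measure is bi-invariant, and the dilations are
\[
\alpha_t(v)=(t^{q_1}v_1,\dots,t^{q_n}v_n)\qquad\text{with weights }q_j\geq1 .
\]
They are automorphisms for \(t>0\), and \(\alpha_0=0\). Put \(Q=q_1+\dots+q_n\). The group is \emph{graded} if the weights are integers.

Let \(\VN\) be the algebra of bounded operators on \(L^2(G)\) that commute with the left translations. Since \(G\) is amenable, \(\Cst(G)\) embeds in \(\VN\) by the right regular representation \(\rho(g)\xi(x)=\int g(v)\xi(xv)\diff v\).

\subsection{The groupoid \(\Cst\)-algebra}
The \emph{tangent groupoid} \(\grpd=G\times[0,\infty)\times G\) is the transformation groupoid of the action \((x,t)\cdot v=(x\alpha_t(v),t)\). So \(\Cst(\grpd)\) is the crossed product, full or reduced, of \(\Cont_0(G\times[0,\infty))\) by \(G\). On \(\Cont_c(\grpd)\) we have
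\[
(f*g)(x,t,v)=\int f(x,t,w)\,g(x\alpha_t(w),t,w^{-1}v)\diff w,\qquad f^*(x,t,v)=\overline{f(x\alpha_t(v),t,v^{-1})},
\]
and \(\norm f\leq\int\sup_{x,t}|f(x,t,v)|\diff v\). Restriction to \(t=0\) is a surjection \(p_0\colon\Cst(\grpd)\to\Cont_0(G,\Cst(G))\). For \(t>0\), the regular representation at any point \((x,t)\) is equivalent to the representation on \(L^2(G)\) given by
\[
p_t(f)\xi(x)=\int f(x,t,v)\,\xi(x\alpha_t(v))\diff v .
\]
These points are dense in \(G\times[0,\infty)\), so \(\bigoplus_{t>0}p_t\) is faithful. We use the formula for \(p_t(f)\) also when \(f\) is not compactly supported. Minkowski's inequality and a change of variables give
\begin{equation}\label{eq:pt}
\norm{p_t(f)}\leq\int\sup_x|f(x,t,v)|\diff v,\qquad\norm{p_t(f)}_{\mathrm{HS}}=t^{-Q/2}\norm{f(\cdot,t,\cdot)}_{L^2(G\times G)} .
\end{equation}

The \emph{zoom action} is \((\sigma_\lambda f)(x,t,v)=\lambda^Qf(x,t/\lambda,\alpha_\lambda(v))\). It satisfies \(p_t\circ\sigma_\lambda=p_{t/\lambda}\), and \(p_0\) intertwines it with the action \(\sigma_\lambda g=\lambda^Qg\circ\alpha_\lambda\) on \(\Cst(G)\). We define three invariant ideals
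\[
J_G=\ker(\triv)\subset\Cst(G),\qquad J_0=\Cont_0(G,J_G),\qquad J=p_0^{-1}(J_0).
\]
So \(J\) is the kernel of the homomorphism \(\varepsilon\colon\Cst(\grpd)\to\Cont_0(G)\) with \(\varepsilon(f)(x)=\int f(x,0,v)\diff v\).

For a unit vector \(\xi\in\Cont_c^\infty(G)\), let \(e_\xi\) be the projection onto \(\C\xi\). For \(\omega\in\Cont_c^\infty(\Rp)\), the function
\begin{equation}\label{eq:rankone}
f(x,t,v)=\omega(t)\,t^Q\,\xi(x)\,\overline{\xi(x\alpha_t(v))}\qquad\text{satisfies}\qquad p_0(f)=0,\quad p_t(f)=\omega(t)e_\xi .
\end{equation}
Together with \eqref{eq:pt}, this shows that \(p_t(J)=\Comp(L^2G)\) for \(t>0\).

\subsection{Almost orthogonality}
If \(G\) is graded, let \(\A=\Cont_c^\infty(\grpd)\). Otherwise \(t\mapsto t^{q_j}\) need not be smooth at \(0\), although it is \(\Cont^1\). In that case, let \(\A\) consist of the compactly supported functions all of whose derivatives in \((x,v)\) are \(\Cont^1\) on \(\grpd\). In both cases \(\A\) is a dense, invariant \(^*\)-subalgebra of \(\Cst(\grpd)\). Set
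\[
\Rel=\A\cap J,\qquad\Rel_0=p_0(\Rel),\qquad\Rel_G=\Bigl\{g\in\Cont_c^\infty(G)\Bigm|\int g=0\Bigr\}.
\]
Fix \(k\in\Cont_c^\infty(G)\) with \(\int k=1\) and \(\omega_0\in\Cont_c^\infty([0,\infty))\) with \(\omega_0(0)=1\). Then
\begin{equation}\label{eq:projection}
f\mapsto f-\varepsilon(f)\otimes\omega_0\otimes k
\end{equation}
is a bounded projection of \(\Cst(\grpd)\) onto \(J\) that maps \(\A\) onto \(\Rel\). Hence \(\Rel\) is dense in \(J\). Its images \(\Rel_0\) and \(\Rel_G\) are dense in \(J_0\) and \(J_G\).

\begin{lemma}\label{lem:estimate}
If \(f\in\Rel\) and \(g\in\A\) are supported in a compact set \(L\), then
\[
\norm{\sigma_\lambda(f)*g}\leq C_L\,\lambda^{-1}\norm f_{\Cont^1}\norm g_{\Cont^1}\qquad\text{for }\lambda\geq1 .
\]
The same holds in \(\Cst(G)\) for \(f\in\Rel_G\) and \(g\in\Cont_c^\infty(G)\).
\end{lemma}

\begin{proof}
With \(s=\lambda^{-1}\), a change of variables gives
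\[
(\sigma_\lambda(f)*g)(x,t,v)=\int f(x,st,w)\,g\bigl(x\alpha_{st}(w),t,\alpha_s(w)^{-1}v\bigr)\diff w .
\]
The right side makes sense for \(s\in[0,1]\). At \(s=0\) it equals \(\varepsilon(f)(x)\,g(x,t,v)=0\). The integrand vanishes unless \((x,t,v,w)\) lies in a compact set that depends only on \(L\). Because \(q_j\geq1\), its derivative in \(s\) is bounded by \(C_L\norm f_{\Cont^1}\norm g_{\Cont^1}\). The mean value theorem proves the claim. For \(\Cst(G)\), omit the variables \(x\) and \(t\).
\end{proof}

Since \(\norm{f*\sigma_\lambda(g)}=\norm{\sigma_{1/\lambda}(f)*g}=\norm{\sigma_\lambda(g^*)*f^*}\), the algebra \(\Rel\) is almost orthogonal. So are its images \(\Rel_0\) and \(\Rel_G\). By Lemma \ref{lem:si}, all three pairs \((J,\overline\Rel)\), \((J_0,\overline{\Rel_0})\) and \((J_G,\overline{\Rel_G})\) are continuously square-integrable. In addition, \eqref{eq:ket} gives
\begin{equation}\label{eq:C1}
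\norm f_{\si}\leq C_L\norm f_{\Cont^1}\qquad\text{for }f\in\Rel\text{ or }f\in\Rel_G\text{ supported in }L .
\end{equation}

\begin{remark}
Mollifying and applying \eqref{eq:projection}, one approximates each \(f\in\Rel\) in the \(\Cont^1\)-norm by elements of \(\Cont_c^\infty(\grpd)\cap J\) with supports in a fixed compact set. By \eqref{eq:C1}, \(\overline\Rel\) is therefore the closure of \(\Cont_c^\infty(\grpd)\cap J\) for all weights. This is the space used in \cite{Ewert}.
\end{remark}

\section{Operators of type \(0\) and the symbol algebra}\label{sec:type0}

In this section we describe the algebra of invariant symbols \(\Sigma=\Fix(J_G,\overline{\Rel_G})\).

\begin{lemma}\label{lem:unit}
The function \(\theta=\frac{\mathrm d}{\mathrm d\lambda}\sigma_\lambda(k)|_{\lambda=1}\) belongs to \(\Rel_G\), and \(E_N(\theta)\to1\) strictly in \(\Mult(J_G)\). The restriction of \(\rho\) to \(J_G\) is nondegenerate.
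\end{lemma}

\begin{proof}
The integral of \(\sigma_\lambda k\) is constant, so \(\int\theta=0\). We have \(E_N(\theta)=\sigma_Nk-\sigma_{1/N}k\). Both terms are bounded in \(L^1(G)\), and the first is an approximate identity. For \(g\in\Rel_G\), Lemma \ref{lem:estimate} gives \(\norm{g*\sigma_{1/N}k}=\norm{\sigma_N(g)*k}\leq C/N\). Taking adjoints gives the same bound with the factors reversed. This proves the strict convergence. Moreover, \(\norm{\rho(\sigma_{1/N}k)\xi}_2\leq N^{-Q/2}\norm k_2\norm\xi_1\) for \(\xi\in\Cont_c(G)\). So \(\rho(E_N(\theta))\to1\) strongly.
\end{proof}

By Proposition \ref{prop:average}, \(\Sigma\) is unital and is the closure of \(E(\Rel_G)\). As \(\rho\) is faithful and nondegenerate on \(J_G\), we may regard \(\Sigma\) as a \(\Cst\)-subalgebra of \(\VN\).

A \emph{kernel of type \(0\)} is a distribution \(u\) on \(G\) that is smooth outside \(0\) and satisfies \(\sigma_\lambda u=u\) for all \(\lambda\). Here \(\langle\sigma_\lambda u,\varphi\rangle=\langle u,\varphi\circ\alpha_{1/\lambda}\rangle\). The corresponding \emph{operator of type \(0\)} maps \(\xi\in\Cont_c^\infty(G)\) to the function \(x\mapsto\langle u,\xi(x\,\cdot)\rangle\). In other words, it is right convolution with the reflection of \(u\), which is again of type \(0\).

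\begin{proposition}\label{prop:type0}
For \(g\in\Rel_G\), the functions \(E_N(g)\) converge as distributions to a kernel \(u_g\) of type \(0\), whose operator is \(E(g)\). Every kernel of type \(0\) arises in this way. Thus the operators of type \(0\) are bounded and dense in \(\Sigma\).
\end{proposition}

\begin{proof}
For a test function \(\varphi\), the pairing \(\langle\sigma_\lambda g,\varphi\rangle=\int g(v)\varphi(\alpha_{1/\lambda}(v))\diff v\) is \(O(\lambda^Q)\) for \(\lambda\leq1\). It is \(O(\lambda^{-1})\) for \(\lambda\geq1\) because \(\int g=0\). So the limit \(u_g\) exists and is invariant. On a compact subset of \(G\setminus\{0\}\), the function \(\sigma_\lambda g\) vanishes for large \(\lambda\), and its derivatives are \(O(\lambda^Q)\) for small \(\lambda\). Hence \(u_g\) is smooth there. Its operator is \(E(g)\), since \(\rho(E_N(g))\to E(g)\) strongly. Note that \(u_\theta=\delta\).

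Conversely, let \(u\) be of type \(0\). Choose \(\chi\in\Cont_c^\infty(G)\) equal to \(1\) near \(0\), and put \(w=\chi u\) and \(c=\langle w,1\rangle\). Then \(\sigma_\lambda w=(\chi\circ\alpha_\lambda)u\), so \(g=\frac{\mathrm d}{\mathrm d\lambda}\sigma_\lambda w|_{\lambda=1}\) lies in \(\Cont_c^\infty(G\setminus\{0\})\). Its integral is zero because \(\langle\sigma_\lambda w,1\rangle=c\) for all \(\lambda\). Now
\[
E_N(g)=\sigma_Nw-\sigma_{1/N}w\longrightarrow c\delta-u,
\]
so \(u=u_{c\theta-g}\).
\end{proof}

\begin{lemma}\label{lem:field}
We have \(\Fix(J_0,\overline{\Rel_0})=\Cont_0(G,\Sigma)\) inside \(\Mult(J_0)\). For \(f,g\in\Rel_0\), the generator \(\KET f\BRA g\) belongs to \(\Cont_c^\infty(G,\Sigma)\).
\end{lemma}

\begin{proof}
Evaluating the strict limit in Lemma \ref{lem:si} at \(x\in G\) shows that \(\KET f\BRA g\) is the function \(x\mapsto\KET{f(x)}\BRA{g(x)}\). It has compact support, and it is smooth by \eqref{eq:C1}. If \(f\) and \(g\) range over elementary tensors, these functions already span a dense subspace of \(\Cont_0(G,\Sigma)\).
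\end{proof}

\section{The pseudo-differential extension}\label{sec:ext}

We now compute \(\Fix(J,\overline\Rel)\) modulo compact operators. Write \([T]\) for the class of \(T\in\Bound(L^2G)\) in the Calkin algebra, and \(M_c\) for multiplication by a function \(c\).

\subsection{Quantization modulo compact operators}

\begin{lemma}\label{lem:compact}
Let \(F\) be a continuous function on \(\grpd\) that vanishes for \(v\) outside a compact set. Suppose that \(|F(x,t,v)|\leq Ct\) and \(\sup_t\norm{F(\cdot,t,\cdot)}_{L^2}<\infty\). Then \(\int_{1/N}^Np_t(F)\dl t\) converges in norm to a compact operator.
\end{lemma}

\begin{proof}
By \eqref{eq:pt}, these integrals are Hilbert--Schmidt operators and \(\norm{p_t(F)}\leq C\min(t,t^{-Q/2})\).
\end{proof}

\begin{lemma}\label{lem:j}
There is a \(^*\)-homomorphism \(j\colon\Cont_0(G,\Sigma)\to\Bound(L^2G)/\Comp(L^2G)\) such that \(j(c\otimes S)=[M_cS]\) for \(c\in\Cont_0(G)\) and \(S\in\Sigma\).
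\end{lemma}

\begin{proof}
Let \(c\in\Cont_c^\infty(G)\) and \(g\in\Rel_G\). The commutator of \(M_c\) and \(\rho(\sigma_{1/t}g)\) is \(p_t(F)\) for
\[
F(x,t,v)=\bigl(c(x)-c(x\alpha_t(v))\bigr)g(v).
\]
By Lemma \ref{lem:compact}, the commutator of \(M_c\) and \(E(g)\) is compact. So the images of \(\Cont_0(G)\) and \(\Sigma\) in the Calkin algebra commute. The claim follows because \(\Cont_0(G)\) is nuclear.
\end{proof}

An operator \(S\in\VN\) commutes with the right-invariant vector fields. By the Sobolev embedding theorem, \(S\xi\) is therefore smooth for \(\xi\in\Cont_c^\infty(G)\), and \(S\mapsto(S\xi)(x)\) is a bounded functional on \(\VN\). For a compactly supported, norm smooth map \(a\colon G\to\VN\), define
\begin{equation}\label{eq:Op}
\Op(a)\xi(x)=(a(x)\xi)(x).
\end{equation}

\begin{lemma}\label{lem:Op}
Let \(a\in\Cont_c^\infty(G,\VN)\). Then \(\Op(a)\) is bounded on \(L^2(G)\). If \(a\) takes values in \(\Sigma\), then \([\Op(a)]=j(a)\). For every \(D\in\rho(\Cst(G))\), the operator \(\Op(aD)\) is compact.
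\end{lemma}

\begin{proof}
Choose \(c\in\Cont_c^\infty(G)\) with \(ca=a\), and let \(c_\zeta(x)=c(x)e^{i\zeta\cdot x}\) for \(\zeta\in\R^n\). The Euclidean Fourier transform \(\widehat a\) of \(a\) decays rapidly in norm. With a suitable normalization, Fourier inversion gives the norm convergent integrals
\[
a=\int c_\zeta\otimes\widehat a(\zeta)\diff\zeta,\qquad\Op(a)=\int M_{c_\zeta}\widehat a(\zeta)\diff\zeta .
\]
The first two claims follow. For the third, it suffices to show that \(M_cS\rho(g)\) is compact for \(S\in\VN\) and \(c,g\in\Cont_c(G)\). Let \(\check g(v)=g(v^{-1})\). Then \(S\rho(g)\xi=S(\xi*\check g)=\xi*S\check g\). So the integral kernel of \(M_cS\rho(g)\) is \(c(x)(S\check g)(y^{-1}x)\), which is square-integrable.
\end{proof}

\subsection{The extension}
The surjections \(p_0\colon J\to J_0\) and \(p_t\colon J\to\Comp(L^2G)\) have strictly continuous extensions to the multiplier algebras. Let \(\widetilde p_0\) and \(\widetilde p_t\) be their restrictions to \(\Fix(J,\overline\Rel)\).

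\begin{theorem}\label{thm:ext}
Let \(G\) be a homogeneous Lie group. The homomorphisms \(\widetilde p_1\) and \(j\) are injective, and
\begin{equation}\label{eq:symbol}
[\widetilde p_1(T)]=j(\widetilde p_0(T))\qquad\text{for all }T\in\Fix(J,\overline\Rel).
\end{equation}
The image of \(\widetilde p_1\) consists of all bounded operators whose class lies in the image of \(j\). Moreover, \(\widetilde p_1\) maps \(\ker\widetilde p_0\) onto \(\Comp(L^2G)\), and there is an exact sequence
\[
0\longrightarrow\Comp(L^2G)\longrightarrow\Fix(J,\overline\Rel)\xrightarrow{\ \widetilde p_0\ }\Fix(J_0,\overline{\Rel_0})\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Each \(T\in\Fix(J,\overline\Rel)\) is invariant, so \(\widetilde p_t(T)=\widetilde p_1(T)\) for all \(t>0\). As \(\bigoplus_{t>0}p_t\) is faithful, \(\widetilde p_1\) is injective. The map \(\widetilde p_0\) sends the generators \(\KET f\BRA g\) onto the generators of \(\Fix(J_0,\overline{\Rel_0})\), so its image is this algebra.

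It suffices to prove \eqref{eq:symbol} for \(T=\KET f\BRA g\) with \(f,g\in\Rel\). Put \(h=f*g^*\) and \(h^0(x,t,v)=h(x,0,v)\). By Lemma \ref{lem:field}, \(a=\widetilde p_0(T)\) lies in \(\Cont_c^\infty(G,\Sigma)\), and \(a(x)=E(h(x,0,\cdot))\). For \(\xi\in\Cont_c^\infty(G)\), Lemma \ref{lem:si} and Proposition \ref{prop:type0} give
\[
\int_{1/N}^Np_t(h)\xi\dl t\to\widetilde p_1(T)\xi\ \text{ in }L^2(G),\qquad\int_{1/N}^Np_t(h^0)\xi\dl t\to\Op(a)\xi\ \text{ pointwise}.
\]
Lemma \ref{lem:compact} applies to \(h-h^0\). Hence \(\widetilde p_1(T)-\Op(a)\) is compact, and \eqref{eq:symbol} follows from Lemma \ref{lem:Op}.

By \eqref{eq:symbol}, \(\widetilde p_1\) maps \(\ker\widetilde p_0\) into \(\Comp(L^2G)\). For \(f\) as in \eqref{eq:rankone} with \(\omega\neq0\), the element \(\KET f\BRA f\) lies in \(\ker\widetilde p_0\) and is mapped to a nonzero multiple of \(e_\xi\). So \(\widetilde p_1(\ker\widetilde p_0)=\Comp(L^2G)\). This gives the exact sequence and, with \eqref{eq:symbol}, the image of \(\widetilde p_1\). Finally, if \(j(\widetilde p_0(T))=0\), then \(\widetilde p_1(T)\) is compact. As \(\widetilde p_1\) is injective, this forces \(T\in\ker\widetilde p_0\). So \(j\) is injective.
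\end{proof}

\section{Comparison with the symbolic calculus}\label{sec:comparison}

In this section \(G\) is graded. We recall the calculus and show that its classical operators of order zero are dense in the image of \(\widetilde p_1\).

\subsection{The calculus}
The Plancherel theorem identifies the essentially bounded fields of operators on \(\widehat G\) with \(\VN\). We use it to view a bounded symbol \(a(x,\pi)\) as a map \(a\colon G\to\VN\). The quantization of \cite{FR} then becomes \eqref{eq:Op}.

Fix a positive Rockland operator \(R\) of homogeneous degree \(q\). Fix also a smooth function \(\psi\colon[0,\infty)\to[0,1]\) that vanishes on \([0,1]\) and equals \(1\) on \([2,\infty)\). Let \(X_x^\beta\) be the left-invariant derivatives in \(x\). Let \(\Delta^\gamma\) multiply the convolution kernel by the monomial \(v^\gamma\), and put \([\gamma]=\sum_j\gamma_jq_j\). The class \(S^m\) is defined by
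\[
\sup_x\norm{X_x^\beta\Delta^\gamma a(x)\,(1+R)^{([\gamma]-m)/q}}<\infty\qquad\text{for all }\beta,\gamma .
\]
The class \(\dot S^m\) consists of the symbols that are homogeneous of degree \(m\) under the dilations and satisfy these estimates with \(R\) in place of \(1+R\). Inside \(\dot S^0\), let \(\dot S^0_c\) be the symbols with compact support in \(x\), and \(\tilde S^0\) those that do not depend on \(x\). The completion of \(\dot S^0_c\) in the supremum norm is denoted by \(\Cst(\dot S^0_c)\).

An operator \(\Op(a)\) with \(a\in S^m\) has a \emph{homogeneous expansion} if \(a\sim\sum_{l\geq0}a_l\psi(R)\) with \(a_l\in\dot S^{m-l}\). Its principal symbol is \(\princ_m(\Op(a))=a_0\). It belongs to \(\Psi^m_{\cl}\) if, in addition, its integral kernel has compact support. We quote the following basic properties. The first two are also quoted in \cite{Ewert}.
\begin{enumerate}
\item[(C1)] If \(a_0\in\dot S^0\), then \(a_0\psi(R)\in S^0\). The operators of order \(0\) with a homogeneous expansion form a \(^*\)-algebra, on which \(\princ_0\) is a well-defined \(^*\)-homomorphism. It contains \(M_c\) for \(c\in\Cont_c^\infty(G)\), with principal symbol \(c\). See \cite[4.6, 4.14, 4.17, 4.19]{FF}.
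\item[(C2)] The elements of \(\tilde S^0\) are exactly the operators of type \(0\), see \cite[5.3]{FF}.
\item[(C3)] An operator with integral kernel in \(\Cont_c^\infty(G\times G)\) has a symbol in \(\bigcap_mS^m\). The Bessel potential \((1+R)^{-1/q}\) has an integrable convolution kernel. See \cite[5.2.21 and Section 4.3]{FR}.
\end{enumerate}
We need the symbol estimates only for \(\gamma=0\). Together with Taylor's formula, they show that \(x\mapsto a(x)(1+R)^{-m/q}\) is norm smooth for \(a\in S^m\), and that every element of \(\dot S^0\) is norm smooth.

\subsection{Comparison of the extensions}

\begin{theorem}\label{thm:comparison}
Let \(G\) be a graded Lie group. Then \(\widetilde p_1\) is an isomorphism from \(\Fix(J,\overline\Rel)\) onto the closure \(\Cst(\Psi^0_{\cl})\) of \(\Psi^0_{\cl}\) in \(\Bound(L^2G)\), and \(\Fix(J_0,\overline{\Rel_0})=\Cst(\dot S^0_c)\). With these identifications, the diagram \eqref{eq:main} commutes, its rows are short exact sequences, and its vertical maps are injective with dense range. In particular, \(\princ_0\) extends to an exact sequence
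\[
0\longrightarrow\Comp(L^2G)\longrightarrow\Cst(\Psi^0_{\cl})\longrightarrow\Cst(\dot S^0_c)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By (C2) and Proposition \ref{prop:type0}, \(\tilde S^0\) is dense in \(\Sigma\). Since
\[
\Cont_c^\infty(G)\odot\tilde S^0\subset\dot S^0_c\subset\Cont_c^\infty(G,\Sigma),
\]
Lemma \ref{lem:field} shows that \(\Cst(\dot S^0_c)=\Cont_0(G,\Sigma)=\Fix(J_0,\overline{\Rel_0})\).

Let \(A=\Op(a)\in\Psi^0_{\cl}\) have principal symbol \(a_0\). There is \(c\in\Cont_c^\infty(G)\) with \(a=ca\). Then \(a_0=ca_0\) by (C1), so \(a_0\in\dot S^0_c\). Put \(D=(1+R)^{-1/q}\), which lies in \(\rho(\Cst(G))\) by (C3). We have \(a-a_0=bD\) for
\[
b=\bigl(a-a_0\psi(R)\bigr)(1+R)^{1/q}-a_0\,(1-\psi)(R)(1+R)^{1/q}.
\]
Both terms lie in \(\Cont_c^\infty(G,\VN)\): the first because \(a-a_0\psi(R)\in S^{-1}\), the second because \(1-\psi\) has compact support. By Lemma \ref{lem:Op}, \(A\) is bounded and
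\begin{equation}\label{eq:calkin}
[A]=[\Op(a_0)]=j(\princ_0(A)).
\end{equation}
Theorem \ref{thm:ext} now shows that \(A=\widetilde p_1(T)\) for a unique \(T\), and that \(\widetilde p_0(T)=\princ_0(A)\). The kernel of \(\princ_0\) is \(\Psi^{-1}_{\cl}\), and it consists of compact operators by \eqref{eq:calkin}. So the diagram commutes.

Given \(a_0\in\dot S^0_c\), choose \(c\in\Cont_c^\infty(G)\) with \(ca_0=a_0\). The operator \(\Op(a_0\psi(R))M_c\) has a compactly supported integral kernel. By (C1), it lies in \(\Psi^0_{\cl}\) and has principal symbol \(a_0\). Hence \(\princ_0\) is onto.

By (C3), \(\Psi^{-1}_{\cl}\) is dense in \(\Comp(L^2G)\). So \(\Cst(\Psi^0_{\cl})\) contains the compact operators and is the preimage of its own image in the Calkin algebra. By \eqref{eq:calkin}, this image is the closure of \(j(\dot S^0_c)\), which is \(j(\Cont_0(G,\Sigma))\). Theorem \ref{thm:ext} describes the image of \(\widetilde p_1\) in the same way.
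\end{proof}

\section{Morita equivalence and \(\mathrm K\)-theory}\label{sec:morita}

We return to an arbitrary homogeneous Lie group. Saturatedness for \(J_G\) follows from the unit of \(\Sigma\), and we transfer it to the tangent groupoid.

\subsection{Morita equivalence}

\begin{theorem}\label{thm:morita}
The pairs \((J_G,\overline{\Rel_G})\), \((J,\overline\Rel)\) and \((J_0,\overline{\Rel_0})\) are saturated. Hence their generalized fixed point algebras are Morita--Rieffel equivalent to \(\Cred(\Rp,J_G)\), \(\Cred(\Rp,J)\) and \(\Cred(\Rp,J_0)\), respectively.
\end{theorem}

\begin{proof}
For \(J_G\), apply Proposition \ref{prop:saturated}. Next, let \((\pi,U)\) be a nondegenerate covariant representation of \(J\) that satisfies \eqref{eq:vanish}. We must show that \(\pi=0\). Extend \(\pi\) to \(\Cst(\grpd)\). It is the integrated form of a representation \(\kappa\) of \(\Cont_0(G\times[0,\infty))\) and a unitary representation \(V\) of \(G\).

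View \(g\in\Rel_G\) as a function on \(\grpd\) that does not depend on \((x,t)\). For \(f\in\Rel\) we have
\[
g*f\in\Rel,\qquad\pi(g*f)=V(g)\pi(f),\qquad\sigma_\lambda(g*f)=\sigma_\lambda(g)*\sigma_\lambda(f).
\]
So \((V,U)\) is a covariant representation of \(J_G\). Applying \eqref{eq:vanish} to \(g*f\) and \(g'*f'\) gives
\[
\pi(f)^*\Bigl(\int V(g)^*U_\lambda V(g')\dl\lambda\Bigr)\pi(f')=0\qquad\text{for }f,f'\in\Rel,\ g,g'\in\Rel_G .
\]
As \(\pi\) is nondegenerate, \((V,U)\) satisfies \eqref{eq:vanish} as well. By Proposition \ref{prop:saturated}, \(V\) vanishes on \(J_G\), which means that \(G\) acts trivially.

Covariance of \((\kappa,V)\) now shows that \(\kappa\) annihilates all functions \(v\cdot c-c\) with \(v\in G\) and \(c\in\Cont_0(G\times[0,\infty))\). Their common zero set is the set of fixed points \(G\times\{0\}\). So \(\kappa\) factors through the restriction to \(t=0\). Consequently, \(\pi(f)=\kappa\bigl(\int f(\cdot,\cdot,v)\diff v\bigr)\) depends only on \(\varepsilon(f)\), and \(\pi\) vanishes on \(\Rel\).

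Finally, a covariant representation of \(J_0\) that satisfies \eqref{eq:vanish} pulls back along \(p_0\) to one of \(J\) that does. It is therefore zero.
\end{proof}

\subsection{\(\mathrm K\)-theory of the symbol algebra}
Write \(\sim\) for \(\KK\)-equivalence. Besides Morita invariance, split exactness and Bott periodicity, we use two standard facts about separable \(\Cst\)-algebras. For any action of \(\R\) on \(B\), we have \(B\rtimes\R\sim\Cont_0(\R)\otimes B\) by the Connes--Thom isomorphism \cite{FaSk}. The ideal in a semisplit extension is \(\KK\)-equivalent to the mapping cone of the quotient map \cite[Section 19.5]{Blackadar}. Note that \(\Sigma\) is separable by \eqref{eq:C1}.

\begin{theorem}\label{thm:KK}
For a homogeneous Lie group \(G\) of dimension \(n\),
\[
\Fix(J_G,\overline{\Rel_G})\sim\Cont(S^{n-1})\qquad\text{and}\qquad\Fix(J_0,\overline{\Rel_0})\sim\Cont_0(S^*\R^n).
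\]
\end{theorem}

\begin{proof}
A simply connected nilpotent Lie group of dimension \(n\) is an iterated semidirect product of \(n\) copies of \(\R\). So \(\Cst(G)\sim\Cont_0(\R^n)\). Choose a nonzero continuous homomorphism \(\ell\colon G\to\R\). By the Riemann--Lebesgue lemma, the characters \(e^{is\ell}\) for \(s\in[0,\infty)\) form a homotopy from \(\triv\colon\Cst(G)\to\C\) to the zero map. Hence the mapping cone of \(\triv\) is homotopy equivalent to that of the zero map, which is \(\Cst(G)\oplus\Cont_0(\R)\). Any extension with quotient \(\C\) is semisplit. Thus \(J_G\sim\Cont_0(\R^n)\oplus\Cont_0(\R)\), and Theorem \ref{thm:morita} gives
\[
\Sigma\sim\Cred(\Rp,J_G)\sim\Cont_0(\R^{n+1})\oplus\Cont_0(\R^2)\sim\Cont_0(\R^{n-1})\oplus\C\sim\Cont(S^{n-1}).
\]
The second claim follows from Lemma \ref{lem:field} by tensoring with \(\Cont_0(G)=\Cont_0(\R^n)\).
\end{proof}

\end{document}
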